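\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\rm GF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{{\mathcal C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}[theorem]{Open Problem}

\begin{document}

\title{The Minimum Distance of Cyclic Codes from the Inverse Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $m$, the inverse APN function on $\gf(2^m)$ defines a binary cyclic code of length
$n=2^m-1$ and dimension $(n-1)/2$. The known lower bounds on the minimum distances of this code
and its dual have order $\sqrt n$. In this paper, both distances are shown to be
$n^{1-1/\ell+o(1)}$, where $\ell$ is the least prime factor of $m$. For each fixed $\ell$ their
order of magnitude is exactly $n^{1-1/\ell}$. In particular, they are at least a constant times
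$n^{2/3}$ for all odd $m$, and they are $n^{1-o(1)}$ for prime $m$. The lower bound is proved
over every finite field. Its exponent is also shown to be exact over $\gf(p)$ when $m$ has no
prime factor less than $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $q$ a power of $p$, $n=q^m-1$, and $\alpha$ a primitive element of
$\gf(q^m)$. A cyclic code of length $n$ over $\gf(q)$ is an ideal of $\gf(q)[x]/(x^n-1)$, and is
determined by its {\em zeros}, the roots of its generator polynomial. To a sequence $(s_i)$ of
period $n$ over $\gf(q)$ one attaches the cyclic code $\C_s$ generated by
\begin{equation}\label{eqn-gen}
\frac{x^n-1}{\gcd(s(x),x^n-1)}, \qquad s(x)=\sum_{i=0}^{n-1}s_ix^i .
\end{equation}
Ding \cite{Ding} applied this construction to sequences coming from almost perfect nonlinear
(APN) and planar functions. The first family treated there comes from the inverse function:
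\begin{equation}\label{eqn-seq}
s_i=\tr\left((\alpha^i+1)^{q^m-2}\right),
\end{equation}
where $\tr$ is the trace from $\gf(q^m)$ to $\gf(q)$. From now on $\C_s$ is the code of this
sequence, and $d$ and $d^\perp$ are the minimum distances of $\C_s$ and of its dual.

For $q=2$ and odd $m$, the code $\C_s$ has dimension $(n-1)/2$, and \cite[Theorem 3.2]{Ding}
states the square-root bounds $d^2-d+1\ge n$ and $(d^\perp)^2-d^\perp+1\ge n$. Tang and Ding
\cite{TD} later studied the same codes as duadic codes. They proved
$d^\perp\ge 2^{(m-1)/2}+1$, and $d^\perp\ge 2^{(m-1)/2}+3$ when $m\equiv1\pmod 4$. Bounds of
order $\sqrt n$ for even $m$ are given in \cite{TD,XZSZ}. For odd $q$, the problem of finding
tight lower bounds on $d$ was posed in \cite{Ding}. Tang, Qi and Xu \cite{TQX} determined the
dimension and gave a lower bound that does not grow with $m$. To our knowledge, no lower bound
of larger order than $\sqrt n$ was known for any of these codes.

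Other cyclic codes of rate about $1/2$ have recently been designed to beat the square-root
bound; see for example \cite{WSZCD,Song}. For all large $m$, Song \cite{Song} constructed binary
cyclic codes of length $2^m-1$ and dimension $(n-1)/2$ for which the product of the distance and
the dual distance is $\Omega(n^{3/2}/\log^2n)$. As reported in \cite[Section 1]{Song}, Xu and
Fang reached the product $n^{2-o(1)}$ when $m$ is the product of the first $j$ odd primes.

In this paper we determine how fast the minimum distance of $\C_s$ itself grows. Let $q=2$, let
$m$ be odd, and let $\ell$ be the least prime factor of $m$. Theorem \ref{thm-binary} shows that
$$
c_\ell\, 2^{m-m/\ell}< d^\perp\le d\le 2^{m-m/\ell}
$$
with an explicit $c_\ell>0$, and that $d$ and $d^\perp$ are $n^{1-1/\ell+o(1)}$ uniformly over
all odd $m$. Theorem \ref{thm-qary} treats arbitrary $q$.

The proof is by polynomial interpolation on the support of a codeword. The closest earlier
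argument is that of Song \cite[Theorem 3.2]{Song}, who treats a rectangle of zeros by means of a
polynomial of least degree and a Frobenius conjugate of it. Section \ref{sec-interp} proves a
bound of this kind for boxes of any dimension, using a form of the Cartier operator. Section
\ref{sec-lower} reduces the zeros of $\C_s$ to such boxes by removing one block of digits at a
time. This step was suggested by the way in which Spiegelhofer \cite{Spie}, building on work of
Mauduit and Rivat, discards digits in his study of the Thue--Morse sequence. No result of these
papers is needed in the proofs.

\section{Preliminaries}

This section fixes the notation, describes the zeros of $\C_s$, and proves two elementary lemmas.

\subsection{Notation}

\begin{itemize}
\item $q=p^h$, $m\ge2$, $M=hm$, $F=\gf(p^M)$ and $n=p^M-1$. Logarithms are to base $2$.
\item $e_i$ is the $i$th digit in base $p$ of an integer $e\ge0$. For $0\le e\le n$ the
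positions $i$ are read in $\Z_M$. An element of $\Z_n$ has the digits of its representative in
$\{0,\dots,n-1\}$.
\item $\omega(e)=\sum_{i=0}^{m-1}e_{hi}\in\gf(p)$ for $0\le e\le n$.
\item A word $(c_i)$ of length $n$ is regarded as the function on $F^*$ with $c(\alpha^i)=c_i$.
\item Every function $F^*\to F$ is a unique linear combination of the $x^e$, $e\in\Z_n$. Its
{\em exponents} are the $e$ with a nonzero coefficient.
\item For $\emptyset\ne J\subseteq\Z_M$, $V(J)$ is the $F$-span of the $x^e$ with $e_j=0$ for all
$j\in J$.
\item A space $W$ of functions {\em interpolates on} $S\subseteq F^*$ if its restriction $W|_S$
contains every function $S\to F$.
\end{itemize}

\subsection{The zeros of the code}

The following lemma is known \cite{Ding,TQX}. We include a short proof.

\begin{lemma}\label{lem-zeros}
A word $c$ over $\gf(q)$ belongs to $\C_s$ if and only if
$$
\sum_{a\in F^*}c(a)a^e=0\quad\mbox{for all } 1\le e\le n \mbox{ with } \omega(e)\ne0 .
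$$
Hence $\C_s$ has dimension $q^m/p-1$. If $q=2$ and $m$ is odd, then $\C_s^\perp$ is defined by the
same conditions with $e=n$ omitted, and so contains $\C_s$.
\end{lemma}

\begin{proof}
Expanding $(1+x^{n+1})(1+x)^{-2}$ gives $(1+x)^{n-1}=\sum_{j=0}^{n-1}(-1)^j(j_0+1)x^j$.
Multiplication by $q$ in $\Z_n$ rotates the digits of $j$ by $h$ places and preserves
$(-1)^j\in\gf(p)$. So the coefficient of $x^j$ in the function $\tr((1+x)^{n-1})$ is
$(-1)^j(\omega(j)+m)$. For $1\le e\le n$, the value $s(\alpha^e)$ is minus this coefficient at
$j=n-e$, and $\omega(n-e)+m=-\omega(e)$. Thus $\alpha^e$ is a root of (\ref{eqn-gen}) exactly when
$\omega(e)\ne0$. The zeros of the dual are the $\alpha^{n-e}$ with $1\le e\le n$ and
$\omega(e)=0$. For $q=2$ and odd $m$ we have $\omega(n-e)=1+\omega(e)$, which gives the last
assertion.
\end{proof}

\subsection{Linear recurrences for digit sums}

\begin{lemma}\label{lem-span}
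Let $\gamma_0,\dots,\gamma_{L-1}\in\gf(p)$ with $\gamma_{L-1}\ne0$, and put
$\theta(b)=\sum_{i<L}\gamma_ib_i$ for integers $b\ge0$. If a nonzero polynomial
$\pi(T)=\sum_v\pi_vT^v$ over $F$ satisfies
$$
\sum_v\pi_v\,\theta(b+v)=0\quad\mbox{for } 1\le b\le p^{L-1}+1,
$$
then $\deg\pi>p^{L-1}$.
\end{lemma}

\begin{proof}
Let $T$ act as the shift on sequences indexed by $b\ge1$. By Lucas' theorem,
$\theta(b)=\sum_{i<L}\gamma_i\binom{b}{p^i}$. Hence $(T-1)^{p^{L-1}}\theta$ is the nonzero constant
$\gamma_{L-1}$, and $(T-1)^{p^{L-1}+1}$ generates the annihilator of $\theta$. The sequence
$\pi(T)\theta$ is killed by this polynomial and begins with $p^{L-1}+1$ zeros, so it is zero.
Therefore $(T-1)^{p^{L-1}+1}$ divides $\pi(T)$.
\end{proof}

\subsection{Dissections of the unit interval}

Let $N\ge2$ and $\Lambda\ge1$ be integers. An {\em $(N,\Lambda)$-dissection with $R$ parts} is a
sequence $0=z_1<z_2<\dots<z_{R+1}=1$ of multiples of $1/\Lambda$ with the following property. For
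each $1\le t\le R$ there are integers $\lambda$ and $\mu$, with $1\le\lambda<N$, such that
\begin{equation}\label{eqn-diss}
\{0\}\cup\{\lambda z-\mu: z_t\le z\le z_{t+1}\}\ \mbox{ lies in a closed interval of length } 1/N.
\end{equation}
Each part has length at most $1/2$, so $R\ge2$.

\begin{lemma}\label{lem-diss}
For every $N\ge2$ there is an $(N,N^3)$-dissection with $R+1\le2N^2$.
\end{lemma}

\begin{proof}
Let $B$ consist of the Farey fractions of order $N-1$ in $[0,1]$ and the mediants of neighbouring
ones. Then $|B|\le N(N-1)+1$. Round each element of $B$ both down and up to a multiple of
$N^{-3}$, and let the $z_t$ be the resulting points. There are at most $2N^2$ of them.

Neighbouring fractions $\mu/\lambda$ and $\mu'/\lambda'$ satisfy $|\mu'\lambda-\mu\lambda'|=1$ and
$\lambda+\lambda'\ge N$. Between $\mu/\lambda$ and their mediant, $\lambda z-\mu$ does not change
sign and has absolute value at most $1/(\lambda+\lambda')$. This gives (\ref{eqn-diss}) for every
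part with no point of $B$ in its interior.

Now let $y\in B$ be an interior point of a part. The part has length $N^{-3}$, and $y$ is not a
multiple of $N^{-3}$. So $y$ is a Farey fraction, or a mediant with $\lambda+\lambda'\ge N+1$. In
both cases $|\lambda y-\mu|\le1/(N+1)$ for some Farey fraction $\mu/\lambda$. On the whole part,
$$
|\lambda z-\mu|\le\frac1{N+1}+\frac{N-1}{N^3}\le\frac1N .
$$
This proves (\ref{eqn-diss}) if $\lambda z-\mu$ does not vanish on the part. If it does vanish,
the set in (\ref{eqn-diss}) is an interval of length $\lambda/N^3<1/N$.
\end{proof}

\begin{example}\label{ex-diss}
The points $0,\frac13,\frac12,\frac23,1$ form a $(3,6)$-dissection with $R=4$. On the four parts
take $(\lambda,\mu)=(1,0)$, $(2,1)$, $(2,1)$ and $(1,1)$.
\end{example}

\section{Interpolation with prescribed zero digits}\label{sec-interp}

If $J$ consists of $w$ consecutive positions, the BCH bound says that $V(J)$ interpolates on every
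set of at most $p^{M-w}$ points. We show that almost the same holds when $J$ lies in a short
interval only after multiplication by a small integer $\lambda$. Two lemmas are needed.

In this section, a {\em reduced polynomial} is a polynomial over $F$ in the variables $Y_i$,
$i\in\Z_M$, of degree less than $p$ in each variable. It defines a function on $F^*$ through
$Y_i=x^{p^i}$.

\begin{lemma}\label{lem-relation}
Let $\lambda\ge1$, $\beta$ and $\sigma\le M$ be integers, and let $\eta(i)\in\{0,\dots,M-1\}$ be
the residue of $\lambda i-\beta$ modulo $M$. Let $S\subseteq F^*$ with $1\le|S|<p^\sigma$. Then some
$a_0\in S$ has the following property. For each $j\in\Z_M$ with $\eta(j)+\sigma\le M$, there is a
reduced polynomial $P_j$ in the variables $Y_i$ with $\eta(j)\le\eta(i)<\eta(j)+\sigma$ such that
$P_j$ vanishes on $S$ and $\partial P_j/\partial Y_j$ does not vanish at $a_0$.
\end{lemma}

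\begin{proof}
Let $I=\{i\in\Z_M:(\lambda i\bmod M)<\sigma\}$ and $g=\gcd(\lambda,M)$. Then
$|I|=g\lceil\sigma/g\rceil\ge\sigma$. Since $p^{|I|}>|S|$, some nonzero reduced polynomial $P$ in
the $Y_i$, $i\in I$, vanishes on $S$. Choose one of least total degree. It is not constant. Among
the variables appearing in $P$, choose $Y_k$ with $\lambda k\bmod M$ least. The polynomial
$\partial P/\partial Y_k$ is nonzero and has smaller degree, so it does not vanish at some
$a_0\in S$.

Given $j$, let $r=(j-k)\bmod M$. Obtain $P_j$ from $P$ by raising the coefficients to the power
$p^r$ and replacing each $Y_i$ by $Y_{i+r}$. As functions on $F^*$, we have $P_j=P^{p^r}$ and
$\partial P_j/\partial Y_j=(\partial P/\partial Y_k)^{p^r}$. The assertion on the variables follows
from
$\eta(i+r)\equiv\eta(j)+(\lambda i\bmod M)-(\lambda k\bmod M)\pmod M$.
\end{proof}

The next lemma uses such a polynomial to erase one digit from the exponents of a function.

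\begin{lemma}\label{lem-step}
Let $P$ be a reduced polynomial vanishing on $S\subseteq F^*$, let $j\in\Z_M$, and let
$\Phi:F^*\to F$. There is a function $\Phi':F^*\to F$ with the following properties.
\begin{itemize}
\item[(a)] $\Phi'=\Phi\cdot(\partial P/\partial Y_j)^{p-1}$ on $S$.
\item[(b)] Every exponent of $\Phi'$ has the form $e^-+f^{(1)}+\dots+f^{(p)}$ in $\Z_n$. Here $e^-$
is an exponent of $\Phi$ with its $j$th digit replaced by $0$. Each $f^{(\nu)}$ has nonzero digits
only at positions $i\ne j$ such that $Y_i$ appears in $P$ or $i=j+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Phi=\sum_{v<p}\Phi_vx^{vp^j}$ with $\Phi_v\in V(\{j\})$, and $P=\sum_{v<p}A_vY_j^v$ with
$A_v$ free of $Y_j$. Regard the $A_v$ as functions, and put
$$
H(T)=\Big(\sum_{v<p}\Phi_vT^v\Big)\Big(\sum_{v<p}A_vT^v\Big)^{p-1}=\sum_{v=0}^{p(p-1)}H_vT^v,
\qquad
\Phi'=\sum_{v=0}^{p-2}H_{pv+p-1}\,x^{vp^{j+1}} .
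$$
Property (b) follows by multiplying out. Fix $a\in S$ and evaluate all coefficients at $a$. Modulo
$p$, the number $\binom{v}{p-1}$ is $1$ if $v\equiv-1\pmod p$ and is $0$ otherwise. So $\Phi'(a)$
is the coefficient of $Z^{p-1}$ in $H(a^{p^j}+Z)$. Since $P(a)=0$, this coefficient is
$\Phi(a)\big((\partial P/\partial Y_j)(a)\big)^{p-1}$.
\end{proof}

Erasing the digits in the right order keeps the carries under control, and gives the following
theorem. It is not assumed that $\gcd(\lambda,M)=1$.

\begin{theorem}\label{thm-interp}
Let $\emptyset\ne J\subseteq\Z_M$ and $J^+=J\cup(J-1)$. Let $\lambda\ge1$ be an integer such that the
residues $\lambda j\in\Z_M$, $j\in J^+$, are distinct and have representatives in a real interval of
length $w$. Then $V(J)$ interpolates on every $S\subseteq F^*$ with
$$
|S|\le p^{\,M-w-\lambda(7+\log\lambda)} .
$$
\end{theorem}

\begin{proof}
By induction on $|S|$, it suffices to find, for nonempty $S$, a function in $V(J)$ that is nonzero
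at exactly one point of $S$. Let $\sigma$ be the least integer with $p^\sigma>|S|$, and let
$\tau=\sigma+\lambda$. Then
\begin{equation}\label{eqn-room}
M-w-\tau\ge\lambda(5+\log\lambda).
\end{equation}
Let $\beta$ be the least of the given representatives, and take $\eta$, $a_0$ and the $P_j$ from
Lemma \ref{lem-relation}. The numbers $\eta(j)$, $j\in J^+$, are distinct and at most $w$. By
(\ref{eqn-room}), $P_j$ is defined and $\eta(j+1)=\eta(j)+\lambda$ for every $j\in J^+$.

Start with the indicator function $\Phi$ of $a_0$. Run through $j\in J^+$ in increasing order of
$\eta(j)$, and at step $j$ replace $\Phi$ by the function $\Phi'$ of Lemma \ref{lem-step} with
$P=P_j$. At every stage, $a_0$ is the only point of $S$ at which $\Phi$ is nonzero. We show that
the final function lies in $V(J)$.

For $i\in\Z_M$ and $e\in\Z_n$, let
$$
\rho_i(e)=\sum_{b\ge0}e_{i-b}\,p^{-b-1}.
$$
For $0\le i<M$ this is the fractional part of $p^{M-1-i}e/n$. Hence $\rho_i(e)<1$ and
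$\rho_i(e+f)\le\rho_i(e)+\rho_i(f)$. Also, $\rho_i(e)<1/p$ implies $e_i=0$. Let $\rho_i(\Phi)$ be the
maximum of $\rho_i$ over the exponents of $\Phi$.

Consider step $j$, and put $y=\eta(j)$. A summand $f=f^{(\nu)}$ in Lemma \ref{lem-step}(b) has
$f_j=0$, and its nonzero digits are at positions where $\eta$ lies in $[y,y+\tau]$. Suppose that
$i=j$ or $\eta(i)<y$, and let $0\le\lambda b<M-y-\tau$. Unless $(i,b)=(j,0)$, we have
$$
y+\tau-M<\eta(i)-\lambda b<y ,
$$
so $\eta(i-b)\notin[y,y+\tau]$. In all cases $f_{i-b}=0$, and therefore
$\rho_i(f)\le p^{-(M-y-\tau)/\lambda}$. Put $\delta_y=p^{1-(M-y-\tau)/\lambda}$. Since
$\rho_i(e^-)\le\rho_i(e)$ for all $i$, and $\rho_j(e^-)=\rho_{j-1}(e^-)/p$, we obtain
\begin{equation}\label{eqn-rho}
\rho_j(\Phi')\le\frac{\rho_{j-1}(\Phi)}p+\delta_y,\qquad
\rho_i(\Phi')\le\rho_i(\Phi)+\delta_y\quad\mbox{if }\eta(i)<y .
\end{equation}
Different steps have different values $y\le w$. By (\ref{eqn-room}) and
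$1-p^{-1/\lambda}\ge1/(2\lambda)$, the sum of the $\delta_y$ over all steps is at most
$$
2\lambda\,p^{-4-\log\lambda}\le\frac1{4p}.
$$

Let $j\in J$. Step $j-1$ precedes step $j$. By (\ref{eqn-rho}), at all times after step $j-1$ we
have $\rho_{j-1}(\Phi)\le\frac1p+\frac1{4p}$. By (\ref{eqn-rho}) again, at all times after step $j$,
$$
\rho_j(\Phi)\le\frac5{4p^2}+\frac1{4p}\le\frac7{8p}<\frac1p .
$$
So every exponent of the final function has $j$th digit zero.
\end{proof}

\section{A lower bound for codes defined by a digit sum}\label{sec-lower}

In this section, $N\ge2$ is an integer not exceeding the least prime factor of $M$, and
$z_1,\dots,z_{R+1}$ is an $(N,\Lambda)$-dissection. Put
$$
u=1+\lceil\log R\rceil,\qquad L=(R+1)u,\qquad D=L+(R+1)(u+1),
$$
\begin{equation}\label{eqn-kappa}
\psi(\lambda)=\lambda(D+7+\log\lambda),\qquad
\kappa=\max\left\{\frac MN+\psi(N-1),\ \psi(\Lambda)\right\}.
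\end{equation}

For the two lemmas below, fix $S\subseteq F^*$ with $1\le|S|\le p^{M-\kappa}$. Then
$M\ge\kappa>\Lambda D$. Define $k_0=0$, $k_{R+1}=M$ and
$$
k_t=\lfloor z_tM\rfloor+L+(t-1)(u+1)\qquad(1\le t\le R).
$$
The {\em blocks} $G_t=\{k_t,\dots,k_{t+1}-1\}$, $0\le t\le R$, partition $\Z_M$, and $|G_0|=L$. Each
block has more than $u$ positions; for $G_R$ this follows from $M-z_RM\ge M/\Lambda>D$. Let $K$
consist of the highest $u$ positions of every block. These positions will absorb the carries in a
product.

\begin{lemma}\label{lem-free}
The spaces $V(G_0\cup G_t)$, $1\le t\le R$, and $V(G_0\cup K)$ interpolate on $S$.
\end{lemma}

\begin{proof}
First let $J=G_0\cup G_t$, and take $\lambda$ and $\mu$ from (\ref{eqn-diss}). Since $\lambda<N$, it
is prime to $M$. The set $J^+$ is the union of $\{-1,\dots,L-1\}$ and $\{k_t-1,\dots,k_{t+1}-1\}$.
Each $i$ in the second set can be written as $zM+\xi$ with $z_t\le z\le z_{t+1}$ and
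$0\le\xi\le D-1$, and then
$$
\lambda i-\mu M=(\lambda z-\mu)M+\lambda\xi .
$$
Each $i$ in the first set satisfies $-1\le i\le D-1$. By (\ref{eqn-diss}), the residues $\lambda i$,
$i\in J^+$, have representatives in an interval of length $w=M/N+\lambda D$. Theorem
\ref{thm-interp} applies because $M/N+\psi(\lambda)\le\kappa$.

Now let $J=G_0\cup K$. Then $J^+$ is the union of $I_1=\{-u-1,\dots,L-1\}$ and the sets
$I_t=\{k_t-u-1,\dots,k_t-1\}$, $2\le t\le R$. For $i\in I_t$ put $\xi(i)=i-z_tM$. Thus $\xi(i)=i$ on
$I_1$, while on $I_t$ with $t\ge2$,
$$
L-1+(t-2)(u+1)<\xi(i)\le L-1+(t-1)(u+1).
$$
So the numbers $\xi(i)$ are distinct and lie in an interval of length $D$. As $\Lambda z_t$ is an
integer, $\Lambda\xi(i)$ is an integer congruent to $\Lambda i$ modulo $M$. These integers lie in an
interval of length $\Lambda D<M$, and hence are distinct modulo $M$. Theorem \ref{thm-interp}
applies with $\lambda=\Lambda$ and $w=\Lambda D$, because $\psi(\Lambda)\le\kappa$.
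\end{proof}

Every $e$ with $0\le e<n$ is uniquely $\sum_{t=0}^Rb^{(t)}p^{k_t}$ with $0\le b^{(t)}<p^{|G_t|}$. We
identify $x^e$ with the monomial $\prod_tX_t^{b^{(t)}}$, and evaluate polynomials in
$X_0,\dots,X_R$ at $a\in F^*$ by putting $X_t=a^{p^{k_t}}$. Then $V(K)$ consists of the polynomials
of degree less than $p^{|G_t|-u}$ in each $X_t$, and $V(G_t\cup K)$ consists of those among them
that are free of $X_t$. We write $P[a]\in F[X_0]$ for the result of putting $X_t=a^{p^{k_t}}$ in $P$
for $t\ge1$ only.

\begin{lemma}\label{lem-factors}
There are a point $a_0\in S$ and polynomials $P_t\in V(G_t\cup K)$, $1\le t\le R$, such that each
$P_t$ vanishes on $S$ and $P_t[a_0]$ is not the zero polynomial.
\end{lemma}

\begin{proof}
Let $S_t$ be the set of $a\in S$ such that $P[a]=0$ for every $P\in V(G_t\cup K)$ vanishing on $S$.
The linear map $P\mapsto(P[a])_{a\in S_t}$ on $V(G_t\cup K)$ factors through restriction to $S$, so
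its rank is at most $|S|$. As a polynomial in $X_0$, $P$ has $p^{L-u}=p^{Ru}$ coefficients, which
range independently over $W=V(G_0\cup G_t\cup K)$. So the rank equals $p^{Ru}\dim(W|_{S_t})$.

The space $V(G_0\cup G_t)$ is a sum of $p^{(R-1)u}$ spaces of the form $x^eW$, and it interpolates on
$S_t$ by Lemma \ref{lem-free}. Hence
$$
|S_t|\le p^{(R-1)u}\dim(W|_{S_t})\le p^{-u}|S|<|S|/R .
$$
Any point $a_0$ of $S$ outside $S_1\cup\dots\cup S_R$ has the required property.
\end{proof}

We can now prove the lower bound, for an arbitrary weighted digit sum.

\begin{theorem}\label{thm-lower}
Let $\gamma_0,\dots,\gamma_{M-1},\epsilon\in\gf(p)$, with the $\gamma_i$ not all zero. Let
$c:F^*\to F$ be a nonzero word such that
$$
\sum_{a\in F^*}c(a)a^e=0\quad\mbox{whenever } 0<e<n \mbox{ and } \sum_{i=0}^{M-1}\gamma_ie_i\ne\epsilon .
$$
Then the weight of $c$ exceeds $p^{M-\kappa}$, with $\kappa$ as in (\ref{eqn-kappa}). In particular,
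it exceeds
$$
p^{\,M-M/N-25N^5\log N}.
$$
\end{theorem}

\begin{proof}
Suppose that the support $S$ of $c$ has at most $p^{M-\kappa}$ points. Replacing $c(x)$ by $c(x^p)$
preserves the weight and rotates the $\gamma_i$ by one place. So we may assume $\gamma_{L-1}\ne0$.

For $0\le t\le R$ and $b\ge0$, put $\theta_t(b)=\sum_{i<|G_t|}\gamma_{k_t+i}b_i$. Let $E_t$ be the
linear operator on $F[X_0,\dots,X_R]$ that multiplies each monomial by $\theta_t(b)$, where $b$ is
its degree in $X_t$. Clearly
\begin{equation}\label{eqn-commute}
E_t(Pg)=P\,E_t(g)\quad\mbox{if $P$ is free of $X_t$.}
\end{equation}
The operator $E_0+\dots+E_R-\epsilon$ multiplies $x^e$ by $\sum_i\gamma_ie_i-\epsilon$. So the
hypothesis gives
\begin{equation}\label{eqn-check}
\sum_{a\in S}c(a)\,\big(E_0g+\dots+E_Rg-\epsilon g\big)(a)=0
\end{equation}
for every polynomial $g$ whose monomials all correspond to exponents $0<e<n$.

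Take $a_0$ and $P_1,\dots,P_R$ from Lemma \ref{lem-factors}. By Lemma \ref{lem-free}, some
$\Phi\in V(G_0\cup K)$ equals $1$ at $a_0$ and $0$ on the rest of $S$. Each variable $X_t$,
$0\le t\le R$, appears in at most $R$ of the polynomials $\Phi,P_1,\dots,P_R$. Since
$2\le R\le p^{u-1}$,
\begin{equation}\label{eqn-degree}
\deg_{X_t}(\Phi P_1\cdots P_R)\le R\,(p^{|G_t|-u}-1)\le p^{|G_t|-1}-2 .
\end{equation}
For $1\le b\le p^{L-1}+1$, let
$$
g=X_0^b\,\Phi\,P_1\cdots P_R .
$$
Every monomial of $g$ has degree between $1$ and $p^L-1$ in $X_0$, and degree less than
$p^{|G_t|}-1$ in $X_t$ for $t\ge1$. Hence (\ref{eqn-check}) holds for $g$.

The polynomial $g$ vanishes on $S$. For $t\ge1$, (\ref{eqn-commute}) shows that $P_t$ divides
$E_tg$, so $E_tg$ vanishes on $S$ too. Finally $E_0g=\Phi\,E_0(X_0^bP_1\cdots P_R)$. Thus
(\ref{eqn-check}) reduces to
$$
\big(E_0(X_0^bP_1\cdots P_R)\big)(a_0)=0 .
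$$
Write $P_1[a_0]\cdots P_R[a_0]=\sum_v\pi_v(X_0/a_0)^v$. This polynomial is nonzero, and its degree is
less than $p^{L-1}$ by (\ref{eqn-degree}). After division by $a_0^b$, the last equation reads
$$
\sum_v\pi_v\,\theta_0(b+v)=0\qquad(1\le b\le p^{L-1}+1).
$$
This contradicts Lemma \ref{lem-span} and proves the first assertion.

For the second, use the dissection of Lemma \ref{lem-diss}. Then $u\le3+2\log N$, and so
$D=(R+1)(2u+1)\le22N^2\log N$. Also $7+3\log N\le3N^2\log N$. Therefore
$\kappa\le M/N+\psi(N^3)\le M/N+25N^5\log N$.
\end{proof}

\section{The minimum distance of the codes from the inverse function}

\subsection{Codewords from subfields}

The least prime factor of $M$ entered Section \ref{sec-lower} only through the condition
$\gcd(\lambda,M)=1$ in Lemma \ref{lem-free}. The following lemma shows that this restriction
reflects actual codewords.

\begin{lemma}\label{lem-upper}
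Let $q=p$, let $m=\ell k$ with $\ell\ge p$, and let $Q=p^k$. Then $d\le n/(Q-1)$. If $p=2$ and $\ell$
is odd, then $d\le Q^{\ell-1}$.
\end{lemma}

\begin{proof}
Put $x_j=x^{Q^j}$ for $0\le j<\ell$, with indices read modulo $\ell$. Let $v$ be a multiple of $p$
with $0<v\le\ell$. Define $A=\sum_{j=0}^{\ell-1}x_jx_{j+1}\cdots x_{j+v-1}$ if $v<\ell$, and
$A=x_0\cdots x_{\ell-1}$ if $v=\ell$. Then $A$ is a nonconstant polynomial in $x$ that maps $F$ into
$\gf(Q)$, and $A(0)=0$. For $b\in\gf(Q)^*$, the indicator function of $A^{-1}(b)$ is
$$
f_b=1-(A-b)^{Q-1}=1-\prod_{i=0}^{k-1}\big((A-b)^{p-1}\big)^{p^i}.
$$
Each monomial in the expansion of $(A-b)^{p-1}$ has degree less than $p$ in every $x_j$, and total
degree divisible by $p$. The $i$th factor of the product uses only digit positions congruent to $i$
modulo $k$, so no carries occur. Hence $f_b$ is a nonzero polynomial all of whose terms $x^e$
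satisfy $1\le e\le n$ and $\omega(e)=0$. In particular, it does not vanish identically on $F^*$.

Let $c(a)=f_b(1/a)$. For $1\le e\le n$, the sum $\sum_ac(a)a^e$ is minus the coefficient of $x^e$ in
$f_b$. By Lemma \ref{lem-zeros}, $c$ is a nonzero codeword of $\C_s$ of weight $|A^{-1}(b)|$. These
$Q-1$ fibres are disjoint subsets of $F^*$, which gives the first bound.

If $p=2$ and $\ell$ is odd, take $v=\ell-1$. On $F^*$, $A$ is then the norm of $x$ times the trace of
$1/x$, both taken to $\gf(Q)$. So the $Q-1$ fibres together have $Q^\ell-Q^{\ell-1}$ points, and one
of them has at most $Q^{\ell-1}$.
\end{proof}

\subsection{The binary codes}

The main result of this paper is the following.

\begin{theorem}\label{thm-binary}
Let $q=2$, let $m\ge3$ be odd, and let $\ell$ be the least prime factor of $m$. The codes $\C_s$ and
$\C_s^\perp$ have parameters $[2^m-1,2^{m-1}-1,d]$ and $[2^m-1,2^{m-1},d^\perp]$, where
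\begin{equation}\label{eqn-main}
2^{\,m-m/N-25N^5\log N}<d^\perp\le d\le2^{\,m-m/\ell}
\end{equation}
for every integer $N$ with $2\le N\le\ell$. Moreover, the following hold.
\begin{itemize}
\item[(a)] For fixed $\ell$, both $d$ and $d^\perp$ are $\Theta(n^{1-1/\ell})$.
\item[(b)] Both $\log d$ and $\log d^\perp$ equal $m-m/\ell-O\big(m^{5/6}(\log m)^{1/6}\big)$, with an
absolute implied constant. In particular, both distances are $n^{1-o(1)}$ for prime $m$.
\item[(c)] If $m\ge547$, then $d^\perp>2^{2m/3-86}$.
\end{itemize}
\end{theorem}

\begin{proof}
The dimensions and the inequality $d^\perp\le d$ come from Lemma \ref{lem-zeros}. By the same lemma,
Theorem \ref{thm-lower} applies to every nonzero word of $\C_s^\perp$, with all $\gamma_i=1$ and
$\epsilon=0$. Together with Lemma \ref{lem-upper}, this proves (\ref{eqn-main}).

For (a), take $N=\ell$. For (b) we may assume that $m$ is large. Let
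$N_0=\lfloor(m/\log m)^{1/6}\rfloor$ and $N=\min\{\ell,N_0\}$. Then $m/N\le m/\ell+m/N_0$, and both
$m/N_0$ and $N^5\log N$ are $O(m^{5/6}(\log m)^{1/6})$.

For (c), use the dissection of Example \ref{ex-diss} in Theorem \ref{thm-lower}. Here $u=3$, $L=15$
and $D=35$, so that $\psi(2)=86$ and $\psi(6)<268$. Thus $\kappa=m/3+86$ for $m\ge547$.
\end{proof}

\begin{example}
For $m=3$, $\C_s$ is a $[7,3,4]$ code and attains the upper bound in (\ref{eqn-main}). For $m=999$,
the theorem gives $2^{580}<d^\perp\le d\le2^{666}$, whereas the square-root bound is less than
$2^{500}$.
\end{example}

\subsection{The codes over an arbitrary finite field}

The same arguments give the following theorem, which addresses the problem posed in \cite{Ding}
for odd $q$.

\begin{theorem}\label{thm-qary}
Let $q=p^h$, let $m\ge2$, and let $\ell$ be the least prime factor of $hm$. The code $\C_s$ has
parameters $[q^m-1,\ q^m/p-1,\ d]$, where
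$$
d>p^{-25N^5\log N}\,q^{\,m-m/N}
$$
for every integer $N$ with $2\le N\le\ell$. If $q$ is prime and $\ell\ge q$, then also
$d<2q^{m-m/\ell}$. In that case $d=n^{1-1/\ell+o(1)}$ as $m\to\infty$, and $d=\Theta(n^{1-1/\ell})$
for fixed $\ell$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-zeros}, Theorem \ref{thm-lower} applies with $\epsilon=0$, with $\gamma_i=1$ when
$h$ divides $i$, and with $\gamma_i=0$ otherwise. The upper bound follows from Lemma
\ref{lem-upper}. The last assertions follow by choosing $N$ as in the proof of Theorem
\ref{thm-binary}.
\end{proof}

Thus the exponent of $d$ is determined for all $m$ when $q=2$, and for all odd $m$ when $q=3$.

\subsection{Open problems}

Our bounds do not give the exact value of $d$, and for prime $m$ they leave a factor $n^{o(1)}$
undecided.

\begin{open}
Let $q=2$ and $m\equiv3\pmod6$. Is $d=2^{2m/3}$?
\end{open}

\begin{open}
Let $q=2$ and let $m$ run through the primes. Is $d/n$ bounded away from zero? If so, these cyclic
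codes are asymptotically good.
\end{open}

\begin{open}
Determine the exponent of $d$ when $q$ is not prime, and when $q$ is prime but $m$ has a prime
factor less than $q$.
\end{open}

\section{Concluding remarks}

For odd $m$, the square-root bound on the binary code from the inverse APN function, and on its
dual, can be replaced by a bound with exponent $1-1/\ell$, where $\ell$ is the least prime factor
of $m$. Codewords built from the largest proper subfield of $\gf(2^m)$ show that this exponent is
the true one. The constants in the lower bounds have not been optimized, and for short lengths
the bounds of \cite{TD} remain better. Theorem \ref{thm-interp} does not refer to the inverse
function. It gives a lower bound on the minimum distance of any cyclic code of length $p^M-1$ whose
zeros include a box of the kind considered there.

\end{document}
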